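\documentclass[12pt, a4paper]{amsart}
\usepackage{amsmath, amssymb, amsthm, fullpage}
\usepackage{hyperref}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cP}{\mathcal{P}}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Res}{Res}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{Smooth plane curves covering a general curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a covering of a curve of genus $g\geq 4$ with general moduli by a smooth plane curve singles out a rational point of the target, and has at least $g-1$ branch points besides it. In particular, there is no such covering over any field over which the target has no point. The bound on the genus is optimal. The main step is that on a very general curve of genus at least $4$, the only rational zero-cycles $\xi$ of degree one with $\Delta_*\xi=\xi\times\xi$ are the classes of points. We do not decide whether such coverings exist over an algebraically closed field.
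\end{abstract}

\maketitle

\section{Introduction}

Most curves cannot be embedded in $\bbP^2$, but many more are images of smooth plane curves. For instance, if $h$ is a square-free polynomial of degree $2g+2$, then the hyperelliptic curve $y^2=h(x)$ is covered by the smooth plane curve $y^{2g+2}=h(x)$. Hence every complex curve of genus at most $3$ is covered by a smooth plane curve. The question of which curves have this property was raised in \cite{MO}. It is closely tied to the problem of finding normal models of surfaces in $\bbP^3$.

\smallskip

Chen, Lazarsfeld and Moretti \cite{CLM} recently found curves which are not covered by any smooth plane curve, such as sufficiently ramified double covers of plane cubics. Their examples are special in moduli. Since a family of smooth plane curves can degenerate while the curves that it covers stay smooth, the examples do not decide what happens for a general curve.

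\smallskip

There is an obstruction of a different nature, which comes from zero-cycles. For a curve $D$ of genus $G$, with diagonal embedding $\Delta$, the {\it Faber--Pandharipande cycle} is
$$z_D:=K_D\times K_D-(2G-2)\,\Delta_*K_D\in \CH_0(D\times D).$$
It is well known to vanish when $D$ is a smooth plane curve. Green and Griffiths \cite{GG} proved that it does not vanish for a very general curve of genus at least $4$, and Yin \cite{Yin} extended this to all characteristics. If $z_D=0$ and $f:D\to C$ is a covering, then $\xi=f_*K_D/(2G-2)$ satisfies
\begin{equation}\label{diag}
\Delta_*\xi=\xi\times\xi .
\end{equation}
This contradicts the theorem of Green and Griffiths when $C$ is very general and $\xi$ is known to be proportional to $K_C$. That is the case if $f$ is \'etale, or if $f$ is defined over the function field of $M_g$ itself. For other coverings, nothing is known about $\xi$ in advance.

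\smallskip

The relation \eqref{diag} also occurs in the study of sections of fundamental groups, see \cite{EW}. Hain \cite{Hain} uses a quadratic condition of the same kind to single out the marked points of the generic pointed curve. There the field is the function field of $M_{g,n}$, over which the divisor classes are explicitly known.

\smallskip

In this article, we find all solutions of \eqref{diag} on a very general curve of genus at least $4$, with no restriction on their field of definition, and we apply the answer to coverings by plane curves. As in \cite{GG}, we evaluate an infinitesimal invariant on Schiffer variations. The new step is to read the outcome as saying that certain lines in the canonical space meet pairwise, and to show that their common point lies on the curve and represents $\xi$.

\smallskip

One would like to prove that a very general complex curve of genus at least $4$ is not covered by any smooth plane curve. We fall short of this. Every point satisfies \eqref{diag}, and we do not exclude coverings for which $\xi$ is the class of a point. We exclude all others.

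\medskip

\noindent{\it Conventions.} All fields have characteristic zero. A {\it curve} is smooth, projective and geometrically connected, and a {\it covering} is a finite morphism of curves. Chow groups have rational coefficients and are taken over an algebraic closure of the ground field. Branch points are counted over the algebraic closure, without multiplicity.

\section{Statements of the main results}

We begin by fixing two pieces of terminology.

\begin{defn}
A curve of genus $g$ over a field $K$ has {\it general moduli} if its moduli point lies on no proper closed subvariety of $M_g$ defined over $\bbQ$. A class $\xi\in\CH_0(C)$ on a curve $C$ is {\it diagonal} if it has degree one and satisfies \eqref{diag} in $\CH_0(C\times C)$.
\end{defn}

A very general complex curve has general moduli. Our result on plane curves is the following.

\begin{thm}\label{plane}
Let $C$ be a curve of genus $g\geq 4$ with general moduli over a field $K$. Let $f:D\to C$ be a covering defined over $K$, where $D$ is a smooth plane curve of degree $d$ with hyperplane class $H$. Then
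\begin{enumerate}
\item[(i)] there is a unique point $p\in C(K)$ such that the divisor class $f_*H-d\,p$ is torsion, and
\item[(ii)] $f$ has at least $g-1$ branch points other than $p$.
\end{enumerate}
In particular, if $C(K)=\emptyset$, then $C$ is not covered over $K$ by a smooth plane curve of any degree.
\end{thm}

\begin{cor}\label{generic}
Let $g\geq 3$, and let $K_0$ be a finite extension of $\bbC(M_g)$ whose degree is not divisible by $2g-2$. Let $K$ be $K_0$, or the function field of a torsor under an abelian variety over $K_0$. Then the generic curve of genus $g$ is covered over $K$ by a smooth plane curve if and only if $g=3$.
\end{cor}

For example, $K$ may be the function field of any power of the Jacobian. The Picard group of the curve has arbitrarily large rank over such fields.

\smallskip

Theorem \ref{plane} rests on the following classification, which occupies most of the article.

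\begin{thm}\label{classification}
Let $C$ be a complex curve of genus $g\geq 4$ with general moduli. A class $\xi\in \CH_0(C)$ is diagonal if and only if it is the class of a point of $C$.
\end{thm}

\begin{remark}
Both theorems fail for $g=3$. The generic curve of genus $3$ is a plane quartic without rational points, and $K_C/4$ is a diagonal class on it.
\end{remark}

Along the way, we extend the theorem of Green and Griffiths to ramified coverings.

\begin{thm}\label{fp}
Let $C$ be a curve of genus $g\geq 4$ with general moduli over a field $K$, and let $f:D\to C$ be a covering defined over $K$. If $C(K)=\emptyset$, or if $f$ has at most $g-2$ branch points, then $z_D\neq 0$.
\end{thm}

\section{Preliminaries on infinitesimal invariants and Schiffer variations}\label{prelim}

In Sections \ref{prelim}--\ref{logforms} we work over $\bbC$. We first recall the infinitesimal invariant of a family of zero-cycles. It goes back to Mumford \cite{Mum}, and in this form to Voisin \cite{Voi}.

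Let $\cY\to B$ be a smooth projective family of connected surfaces over a smooth affine variety. Let $Y$ be the fibre over $b\in B$, and let $T'\subset T_bB$ be a subspace of dimension $2$. Put
$$F':=(\Omega^1_{\cY}|_Y)\big/(T'^{\perp}\otimes\Oh_Y).$$
This is a bundle of rank $4$ with determinant $K_Y\otimes\bigwedge^2T'^\vee$. For a section $\tau:B\to\cY$ and $\beta\in\HH^0(Y,\bigwedge^2F')$, the pull-back $\tau^*\beta$ is an element of $\bigwedge^2T'^\vee$.

\begin{lemma}\label{mumford}
Let $\tau_j$ be sections and let $m_j\in\bbQ$. If $\sum m_j[\tau_j(B)]=0$ in $\CH^2(\cY)$, then $\sum m_j\,\tau_j^*\beta=0$ for all $\beta\in\HH^0(Y,\bigwedge^2F')$.
\end{lemma}

\begin{proof}
Consider the composition
$$\CH^2(\cY)\longrightarrow\HH^2(\cY,\Omega^2_{\cY})\longrightarrow \HH^2(Y,{\textstyle\bigwedge^2}F')\xrightarrow{\ \wedge\beta\ }\HH^2(Y,K_Y)\otimes{\textstyle\bigwedge^2}T'^\vee={\textstyle\bigwedge^2}T'^\vee,$$
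in which the first arrow is the cycle class map. Let $\tau$ be a section, with local equations $u_1=u_2=0$. Its class comes from the local cohomology class of $du_1\wedge du_2/(u_1u_2)$. The functions $u_1,u_2$ restrict to coordinates on $Y$ at $\tau(b)$. So, up to a universal non-zero constant, the composition sends $[\tau(B)]$ to the residue of $du_1\wedge du_2\wedge\beta/(u_1u_2)$ at $\tau(b)$. This residue is $\tau^*\beta$.
\end{proof}

Next, let $\pi:\cC\to B$ be a family of non-hyperelliptic curves of genus $g\geq 4$ over a smooth irreducible affine variety. We assume that
\begin{itemize}
\item[(A)] the Kodaira--Spencer map $T_bB\to\HH^1(C_b,T_{C_b})$ is an isomorphism for all $b\in B$.
\end{itemize}
We also fix disjoint sections $\sigma_1,\dots,\sigma_n$ and rational numbers $a_1,\dots,a_n$ with $\sum a_i=1$. We write $\cX=\sum\sigma_i(B)$.

Fix $b\in B$, and set
$$C=C_b,\quad T=T_bB,\quad x_i=\sigma_i(b),\quad X=\sum x_i,\quad W=\HH^0(C,K_C).$$
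The bundle $V:=T_{\cC}|_C$ sits in an exact sequence
\begin{equation}\label{tangent}
0\longrightarrow T_C\longrightarrow V\longrightarrow T\otimes\Oh_C\longrightarrow 0 ,
\end{equation}
whose connecting map is the Kodaira--Spencer map.

Given $v\in T$, choose a rational section $\tilde v$ of $V$ lifting $v$. For each $y\in C$, choose a lift $\tilde v^{y}$ which is regular at $y$, and which takes the value $d\sigma_i(v)$ at $y$ if $y=x_i$. The differences $\tilde v-\tilde v^y$ are rational vector fields on $C$. For $\varphi\in\HH^0(C,K_C^2(X))$, put
\begin{equation}\label{pairing}
\langle v,\varphi\rangle:=\sum_{y\in C}\Res_y\big(\varphi\cdot(\tilde v-\tilde v^y)\big).
\end{equation}
This does not depend on the choices. It is the Serre pairing of $\varphi$ with the Kodaira--Spencer class of the pointed family, which lies in $\HH^1(C,T_C(-X))$. By (A), it restricts to a perfect pairing between $T$ and $\HH^0(C,K_C^2)$.

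Since $\HH^1(C,K_C^2)=0$, the polar parts of a section of $K_C^2(X)$ can be prescribed freely. Hence for each $\omega\in W$ there is a unique $\theta(\omega)\in\HH^0(C,K_C^2(X))$ such that
\begin{equation}\label{theta}
\theta(\omega)-a_i\,\omega\,\frac{dz_i}{z_i}\ \text{ is regular at $x_i$ for all $i$},\qquad \langle v,\theta(\omega)\rangle=0\ \text{ for all } v\in T.
\end{equation}
Here $z_i$ is a local coordinate at $x_i$. As $b$ varies, the linear maps $\theta$ form a morphism of vector bundles $\pi_*K_{\cC/B}\to\pi_*K^2_{\cC/B}(\cX)$.

\smallskip

For each $c\in C\setminus X$, choose a local coordinate $z$ at $c$. We use $dz$ to regard the values at $c$ of differentials and of quadratic differentials as numbers. By (A), the map $\HH^1(C,T_C)\to\HH^1(C,V)$ is zero. So there is a rational section $\tilde v_c$ of $V$ such that
$$\tilde v_c\ \text{ is regular on } C\setminus\{c\},\qquad \tilde v_c-z^{-1}\partial_z\ \text{ is regular at } c .$$
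Its image in $T\otimes\Oh_C$ has no poles, and so it is a constant vector $v_c\in T$, the {\it Schiffer variation} at $c$. We put
$$w_i(c):=d\sigma_i(v_c)-\tilde v_c(x_i)\in T_{x_i}C.$$

\begin{lemma}\label{schiffer}
With notation as above, the following hold.
\begin{enumerate}
\item If $c\neq c'$, then $v_c$ and $v_{c'}$ are linearly independent. As $c$ runs through any infinite subset of $C\setminus X$, the vectors $v_c$ span $T$.
\item For $\omega\in W$ and $c\in C\setminus X$, we have $\theta(\omega)(c)=\sum_i a_i\,\omega(w_i(c))$.
\end{enumerate}
\end{lemma}

\begin{proof}
We compute \eqref{pairing} with $\tilde v=\tilde v_c$. If $\varphi\in\HH^0(C,K_C^2)$, only the point $c$ contributes, and $\langle v_c,\varphi\rangle=\varphi(c)$. This gives (1), as $K_C^2$ is very ample. If $\varphi=\theta(\omega)$, the residue at $c$ is $\theta(\omega)(c)$, the residue at $x_i$ is $-a_i\,\omega(w_i(c))$, and there are no other poles. The sum is zero by \eqref{theta}, which gives (2).
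\end{proof}

By (2), the map $\theta$ does not change if we add to our list a section with coefficient zero.

\section{Finding the point via the canonical embedding}\label{lines}

We keep the notation of Section \ref{prelim}. In addition to (A), we now assume that
\begin{itemize}
\item[(B)] in $\CH^2(\cC\times_B\cC)$, we have
$$\sum_i a_i\,[(\sigma_i,\sigma_i)(B)]=\sum_{i,j}a_ia_j\,[(\sigma_i,\sigma_j)(B)].$$
\end{itemize}
For $c\in C\setminus X$, define $e_c,t_c\in W^\vee$ by
$$e_c(\omega)=\omega(c),\qquad t_c(\omega)=\theta(\omega)(c).$$
We identify $C$ with its canonical image in the space $\bbP^{g-1}$ of one-dimensional subspaces of $W^\vee$, so that $c=[e_c]$.

\begin{lemma}\label{meet}
For all $c,c'\in C\setminus X$, we have $e_c\wedge t_c\wedge e_{c'}\wedge t_{c'}=0$ in $\bigwedge^4W^\vee$.
\end{lemma}

\begin{proof}
We may assume that $c\neq c'$. Let $T'\subset T$ be the span of $v_c$ and $v_{c'}$, and let $V'\subset V$ be the preimage of $T'\otimes\Oh_C$ in \eqref{tangent}. Away from $c$ and $c'$, we have
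$$V'=T_C\oplus\Oh_C\,\tilde v_c\oplus\Oh_C\,\tilde v_{c'}.$$
For $\omega\in\HH^0(C,K_C(-c-c'))$, let $\tilde\omega$ be the rational section of $V'^\vee$ which equals $\omega$ on $T_C$ and kills $\tilde v_c$ and $\tilde v_{c'}$. Near $c$, a frame of $V'$ is given by $\partial_z$, $\tilde v_c-z^{-1}\partial_z$ and $\tilde v_{c'}$. The values of $\tilde\omega$ on this frame are regular, because $\omega$ vanishes at $c$. The same holds near $c'$, and so $\tilde\omega\in\HH^0(C,V'^\vee)$. By construction,
\begin{equation}\label{pullback}
(\sigma_i^*\tilde\omega)(v_c)=\omega(w_i(c)),\qquad (\sigma_i^*\tilde\omega)(v_{c'})=\omega(w_i(c')).
\end{equation}

Now take $\omega,\eta\in\HH^0(C,K_C(-c-c'))$. We apply Lemma \ref{mumford} to the relation (B), with $\beta=\mathrm{pr}_1^*\tilde\omega\wedge\mathrm{pr}_2^*\tilde\eta$. This gives
$$\sum_i a_i\,\sigma_i^*\tilde\omega\wedge\sigma_i^*\tilde\eta=\Big(\sum_i a_i\,\sigma_i^*\tilde\omega\Big)\wedge\Big(\sum_j a_j\,\sigma_j^*\tilde\eta\Big).$$
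Each term on the left is zero by \eqref{pullback}, since $\omega$ and $\eta$ are proportional on the line $T_{x_i}C$. Evaluating the right side on $(v_c,v_{c'})$ and using Lemma \ref{schiffer}(2), we obtain
$$t_c(\omega)\,t_{c'}(\eta)-t_{c'}(\omega)\,t_c(\eta)=0 .$$
Thus $t_c$ and $t_{c'}$ are linearly dependent on the common kernel of $e_c$ and $e_{c'}$, which is the assertion.
\end{proof}

Consider the linear subspace
$$Q:=\{q\in W^\vee \mid e_c\wedge t_c\wedge q=0\ \text{ for all } c\in C\setminus X\}.$$
The expression $e_c\wedge t_c\wedge q$ is the value at $c$ of an element of $\bigwedge^3W^\vee\otimes\HH^0(C,K_C^3(X))$. So it suffices to check its vanishing on a dense open subset of $C$.

\begin{prop}\label{point}
The space $Q$ has dimension one, and the corresponding point $p\in\bbP^{g-1}$ lies on $C$. Moreover, there is a rational $1$-form $\mu$ on $C$, with at most simple poles and with residue divisor $\sum a_ix_i-p$, such that
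\begin{equation}\label{mu}
\theta(\omega)=\mu\,\omega\quad\text{ for all }\omega\in\HH^0(C,K_C(-p)).
\end{equation}
\end{prop}

\begin{proof}
We first show that $Q$ is non-zero.

\begin{claim}\label{nonzero}
$Q\neq 0$.
\end{claim}

\noindent{\it Proof of Claim \ref{nonzero}:} This is clear if $e_c\wedge t_c=0$ for all $c$. Otherwise, $e_c$ and $t_c$ span a line $\ell_c\subset\bbP^{g-1}$ through $c$, for all $c$ in a dense open subset of $C$. Any two of these lines meet, by Lemma \ref{meet}. They do not all lie in a plane, because $C$ spans $\bbP^{g-1}$ and $g\geq 4$.

Choose two distinct lines of the family. They meet in a point $o$ and span a plane $\Pi$, and every line of the family passes through $o$ or lies in $\Pi$. Choose a line $\ell$ of the family which is not in $\Pi$. Then $\ell\cap\Pi=\{o\}$. The lines of the family which lie in $\Pi$ meet $\ell$, so they also pass through $o$. Hence $o=[q]$ for some $q\in Q$. This proves the claim.

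\smallskip

Let $q\in Q$ be any non-zero element. For every $c\in C\setminus X$, the functionals $e_c$ and $t_c$ are linearly dependent on $\ker q\subset W$. Therefore $\omega\,\theta(\eta)=\eta\,\theta(\omega)$ for all $\omega,\eta\in\ker q$, and the rational $1$-form
$$\mu:=\theta(\omega)/\omega$$
does not depend on the non-zero element $\omega\in\ker q$.

Let $y\in C$ be a point different from $[q]$. Then some $\omega\in\ker q$ does not vanish at $y$. By \eqref{theta}, the form $\mu$ is regular at $y$ if $y\notin X$, and has at most a simple pole with residue $a_i$ if $y=x_i$. If $[q]$ were not on $C$, the sum of the residues of $\mu$ would be $\sum a_i=1$, which is impossible. Hence $[q]\in C$.

This holds for every non-zero $q\in Q$. As $C$ contains no line, we get $\dim Q=1$. Put $p=[q]$, so that $\ker q=\HH^0(C,K_C(-p))$ and \eqref{mu} holds. Finally, choose $\omega$ with a simple zero at $p$. Then $\theta(\omega)$ is regular at $p$ by \eqref{theta}, even if $p\in X$. So $\mu$ has at most a simple pole at $p$, and its residue there is given by the residue theorem.
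\end{proof}

\begin{cor}\label{section}
As $b$ varies, the points $p$ of Proposition \ref{point} form a section $p:B\to\cC$.
\end{cor}

\begin{proof}
The spaces $Q$ are the fibrewise kernels of a morphism of vector bundles
$$(\pi_*K_{\cC/B})^\vee\longrightarrow {\textstyle\bigwedge^3}(\pi_*K_{\cC/B})^\vee\otimes\pi_*K^3_{\cC/B}(\cX).$$
They all have dimension one, so they form a line subbundle. The resulting section of the projective bundle takes its values in $\cC$.
\end{proof}

\section{Proof of Theorem \ref{classification} via logarithmic forms}\label{logforms}

It remains to pass from the first order statement \eqref{mu} to a linear equivalence. We follow the pattern of the argument of Green and Voisin for normal functions \cite{Green}: a vanishing statement makes certain periods locally constant, and monodromy does the rest. The vanishing that we need allows a double pole.

\begin{lemma}\label{twoforms}
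Assume {\rm (A)}, and let $\cP\subset\cC$ be the image of a section. Then every global section of $\Omega^2_{\cC}(2\cP)$ is the pull-back of a $2$-form on $B$.
\end{lemma}

\begin{proof}
We have the exact sequence
$$0\longrightarrow\pi^*\Omega^2_B(2\cP)\longrightarrow\Omega^2_{\cC}(2\cP)\longrightarrow\pi^*\Omega^1_B\otimes K_{\cC/B}(2\cP)\longrightarrow 0 .$$
As the fibres are not hyperelliptic, $\pi_*\Oh_{\cC}(2\cP)=\Oh_B$. So it suffices to show that a global section $\gamma$ of the middle term maps to zero on the right.

We check this on a fibre $C$, with $p=\cP\cap C$. There the image of $\gamma$ is the linear map
$$\lambda:T\longrightarrow\HH^0(C,K_C(2p)),\qquad \lambda(v)=\gamma(\tilde v,-)|_{T_C},$$
where $\tilde v$ is any lift of $v$. We have $h^0(K_C(-2p))=g-2\geq 2$. Hence for a general pair $(c,c')$ we have $h^0(K_C(-2p-c-c'))=g-4$, that is,
$$h^0(\Oh_C(2p+c+c'))=1.$$
The function $\gamma(\tilde v_c,\tilde v_{c'})$ is a section of $\Oh_C(2p+c+c')$, and so it is constant. Its polar part at $c'$ is $\lambda(v_c)(c')/z$, where $z$ is the coordinate at $c'$. Thus $\lambda(v_c)(c')=0$ for general $(c,c')$, and $\lambda(v_c)=0$ for general $c$. By Lemma \ref{schiffer}(1), $\lambda=0$.
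\end{proof}

\begin{prop}\label{torsion}
Assume {\rm (A)} and {\rm (B)}, and let $p$ be the section of Corollary \ref{section}. Then $\sum a_i[\sigma_i(b)]=[p(b)]$ in $\CH_0(C_b)$ for all $b\in B$.
\end{prop}

\begin{proof}
We will show that a positive integral multiple of $\sum a_i\sigma_i-p$ is the zero section of the relative Jacobian. It suffices to do so over a dense open subset of $B$. After shrinking $B$, the section $p$ is either one of the $\sigma_i$, or is disjoint from all of them. In the second case we add it to the list with coefficient zero, which changes neither $\theta$ nor $p$. So we may assume that $\cP:=p(B)$ is a component of $\cX$.

The forms $\mu$ of Proposition \ref{point} fit together to a section of $K_{\cC/B}(\cX)$. To see this, choose locally on $B$ a nowhere vanishing section $\omega$ of the bundle $\pi_*K_{\cC/B}(-\cP)$. Multiplication by $\omega$ makes $\pi_*K_{\cC/B}(\cX)$ a subbundle of $\pi_*K^2_{\cC/B}(\cX)$, and $\theta(\omega)$ takes its values in this subbundle by \eqref{mu}.

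\begin{claim}\label{lift}
The relative form $\mu$ lifts to a global section $\alpha$ of the sheaf of rational $1$-forms
$$\mathcal{G}:=\Omega^1_{\cC}(\log\cX)+\pi^*\Omega^1_B(\cP).$$
\end{claim}

\noindent{\it Proof of Claim \ref{lift}:} The exact sequence
$$0\longrightarrow\pi^*\Omega^1_B(\cP)\longrightarrow\mathcal{G}\longrightarrow K_{\cC/B}(\cX)\longrightarrow 0$$
is the push-out of the logarithmic cotangent sequence of the pointed family. Since $B$ is affine, the obstruction to lifting $\mu$ is a section of the vector bundle $\Omega^1_B\otimes R^1\pi_*\Oh_{\cC}(\cP)$. Its value at $b$ is the cup product of $\mu$ with the Kodaira--Spencer class of the pointed family. By Serre duality, this value is, up to sign, the bilinear form
$$T\times\HH^0(C,K_C(-p))\longrightarrow\bbC,\qquad (v,\omega)\longmapsto\langle v,\mu\,\omega\rangle .$$
It vanishes by \eqref{mu} and \eqref{theta}. This proves the claim.

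\smallskip

The residues of $\mu$ do not depend on $b$. Hence $d\alpha$ is regular along every component of $\cX$ other than $\cP$. Along $\cP$ it has a pole of order at most $2$. By Lemma \ref{twoforms}, $d\alpha=\pi^*\gamma$ for a $2$-form $\gamma$ on $B$, which is necessarily closed.

Choose $N>0$ such that all $Na_i$ are integers. For $b\in B$, the formula
$$\chi_b(\delta):=\exp\Big(N\int_\delta\mu_b\Big)$$
defines a character of $\HH_1(C_b,\bbZ)$, because $N\mu_b$ has integral residues. On a small ball in $B$, write $\gamma=d\nu$ with $\nu$ holomorphic. Then $\alpha-\pi^*\nu$ is a closed form on the complement of $\cX$ which restricts to $\mu_b$ on each fibre. So $\chi_b$ is locally constant in $b$. As it is defined for all $b$, it is invariant under monodromy.

By (A), the variety $B$ dominates $M_g$. Therefore the monodromy group has finite index in $\mathrm{Sp}_{2g}(\bbZ)$. Given a primitive class $\delta\in \HH_1(C_b,\bbZ)$, this group contains the $k$-th power of the transvection along $\delta$ for some $k>0$, and invariance gives $\chi_b(\delta)^k=1$. Thus $\chi_b$ has finite order $M$, independent of $b$. It follows that $\exp(MN\int\mu_b)$ is a single valued meromorphic function on $C_b$. Its divisor is $MN\big(\sum a_i\sigma_i(b)-p(b)\big)$.
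\end{proof}

\begin{proof}[Proof of Theorem \ref{classification}]
The class of a point is clearly diagonal. Conversely, let $\xi=\sum a_i[x_i]$ be diagonal, with distinct points $x_i$. The curve $C$, the points $x_i$ and the rational equivalence \eqref{diag} are all defined over a subfield $k\subset\bbC$ which is finitely generated over $\overline{\bbQ}$. We spread them out over a smooth affine $\overline{\bbQ}$-variety $B_0$ with function field $k$. After shrinking $B_0$, we obtain a family of non-hyperelliptic curves with disjoint sections $\sigma_i$ satisfying (B). Since $C$ has general moduli, generic smoothness allows us to assume also that the Kodaira--Spencer map is everywhere surjective.

The inclusion $k\subset\bbC$ gives a point $b_0\in B_0(\bbC)$ with fibre $(C,x_1,\dots,x_n)$. Choose a smooth irreducible affine locally closed subvariety $B\subset (B_0)_{\bbC}$ of dimension $3g-3$ through $b_0$, transverse at $b_0$ to the kernel of the Kodaira--Spencer map. After shrinking $B$ around $b_0$, the restricted family satisfies (A). It satisfies (B) by pull-back. The theorem now follows from Proposition \ref{torsion} with $b=b_0$.
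\end{proof}

\section{Proofs of Theorem \ref{plane} and Theorem \ref{fp}}

We need two standard facts.

\begin{lemma}\label{planefp}
Let $D\subset\bbP^2$ be a smooth curve of degree $d$ with hyperplane class $H$. Then $H/d$ is diagonal, and $z_D=0$.
\end{lemma}

\begin{proof}
Let $h$ be the class of a line. The class of the diagonal of $\bbP^2$ is $h^2\times 1+h\times h+1\times h^2$, and its restriction to $D\times D$ is $H\times H$. By the excess intersection formula \cite[Theorem 6.3]{Ful}, this restriction is also $\Delta_*c_1(N_{D/\bbP^2})=d\,\Delta_*H$. The last assertion follows, because $K_D=(d-3)H$.
\end{proof}

\begin{lemma}\label{unique}
Let $C$ be a complex curve of genus $g\geq 3$ with general moduli. If $[p]=[p']$ in $\CH_0(C)$, then $p=p'$.
\end{lemma}

\begin{proof}
Otherwise there is a covering $C\to\bbP^1$ which is totally ramified at $p$ and at $p'$. By the Riemann--Hurwitz formula, it has at most $2g+2$ branch points. Then $C$ can be defined over a field of transcendence degree at most $2g-1<3g-3$, a contradiction.
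\end{proof}

Both theorems will follow from the next statement.

\begin{prop}\label{cover}
Let $C$ be a curve of genus $g\geq 4$ with general moduli over $K$. Let $f:D\to C$ be a covering defined over $K$, where $D$ has genus $G$ and $z_D=0$. Then there is a unique point $p\in C(K)$ such that $f_*K_D-(2G-2)p$ is torsion. Moreover, $f$ has at least $g-1$ branch points other than $p$.
\end{prop}

\begin{proof}
The covering descends to a finitely generated subfield of $K$, and so do any two given points of $C(K)$. Since the vanishing of a class in a Chow group with rational coefficients is not affected by extending the ground field, we may assume that $K$ is a finitely generated subfield of $\bbC$.

The class $K_D/(2G-2)$ is diagonal. Pushing the relation forward by $f\times f$, we see that $f_*K_D/(2G-2)$ is diagonal too. By Theorem \ref{classification} and Lemma \ref{unique}, it is the class of a unique point $p\in C(\bbC)$. By uniqueness, $p$ is fixed by $\mathrm{Aut}(\bbC/K)$, and so $p\in C(K)$.

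Let $m$ be the degree of $f$, let $R$ be its ramification divisor, and let $y_1,\dots,y_s$ be its branch points other than $p$. We have $f_*K_D\sim mK_C+f_*R$. Hence there are positive integers $k,k_0,\dots,k_s$ such that
$$kK_C\sim k_0\,p-\sum_{j=1}^sk_j\,y_j .$$
Thus $C$ carries a $k$-differential with exactly $s+1$ zeros and poles. Since $C$ has general moduli, the corresponding stratum of $k$-differentials dominates $M_g$.

We now use \cite[Theorem 1.1]{BCGGM}. It says that a component of a stratum of $k$-differentials with $n$ zeros and poles has dimension $2g-1+n$ if it consists of $k$-th powers of holomorphic $1$-forms, and has dimension $2g-2+n$ otherwise. One of these dimensions is accounted for by scaling. If $s=0$, we get $3g-3\leq 2g-1$, which is false. So $s\geq 1$ and the differential has poles. Then $3g-3\leq 2g-2+s$, that is, $s\geq g-1$.
\end{proof}

\begin{proof}[Proofs of Theorem \ref{plane} and Theorem \ref{fp}]
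Theorem \ref{fp} is immediate from Proposition \ref{cover}. In the situation of Theorem \ref{plane}, we have $z_D=0$ by Lemma \ref{planefp}. Also $d>3$, since $D$ covers $C$, and
$$f_*K_D-(2G-2)\,p\sim(d-3)(f_*H-d\,p).$$
So (i) and (ii) follow from Proposition \ref{cover} as well.
\end{proof}

\begin{proof}[Proof of Corollary \ref{generic}]
Let $C$ be the generic curve. If $g=3$, the canonical map embeds $C$ in $\bbP^2$. Let $g\geq 4$. By Franchetta's theorem, proved in \cite{AC}, the Picard group of $C$ over $\bbC(M_g)$ is generated by $K_C$. So every closed point of $C$ has degree divisible by $2g-2$, and $C(K_0)=\emptyset$. A rational map from an abelian variety to a curve of genus at least $2$ is constant. Hence $C(K)=C(K_0)=\emptyset$, and Theorem \ref{plane} applies.
\end{proof}

\end{document}
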